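\documentclass[twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{esint}
\newcommand{\rr}{{\bf r}}
\newcommand{\vv}{{\bf v}}
\newcommand{\kk}{{\bf k}}
\newcommand{\xx}{{\bf x}}
\newcommand{\yy}{{\bf y}}
\newcommand{\pol}{{\bf e}}
\newcommand{\EE}{{\cal E}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\MM}{{\cal M}}
\newcommand{\LL}{{\cal L}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{Comment on Goldstone modes in classical liquids:\\
shear waves and phase relaxation without a broken symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the recent argument [arXiv:2203.05039] that a classical liquid,
having no broken continuous symmetry, has no Goldstone fields and no phase
relaxation, and must show the standard hydrodynamic spectra. We show that it
holds for local fields and fails in general. We consider identical particles
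in three dimensions whose central pair potential is a thin smooth barrier of
height $U$. Their Gibbs state is unique, homogeneous, isotropic and nearly
ideal. From Newton's equations alone, and uniformly in the volume, we prove
that this fluid has a nonlocal phase field with $1/k^2$ fluctuations and an
exponentially small relaxation rate. For all small wave numbers above a
threshold of order $U^{3/2}e^{-U/2}$ it carries shear waves and violates the
Landau-Placzek ratio. For an impenetrable barrier both effects persist in the
limit $k\to0$.
\end{abstract}

\maketitle

In a recent Comment \cite{BSR} Bryk, Schirmacher and Ruocco (BSR) object to
the theory of Baggioli, Landry and Zaccone (BLZ) \cite{BLZ}, which treats a
liquid as a medium with Goldstone fields subject to phase relaxation. BSR
reason that a classical liquid breaks no continuous symmetry, and therefore
has neither such fields nor their relaxation. Its long-wavelength modes should
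then be those of the hydrodynamic matrix built on the conservation of particle
number, momentum and energy \cite{For,Han}.

Below we ask how much of this conclusion follows from its premises. We do not
enter into the question of the quantum formalism, and we make no closure
approximation or hydrodynamic assumption.

We first recall the standard picture. We set the particle mass and $k_BT$
equal to one and use the grand-canonical ensemble in a periodic cube of volume
$V=L^3$. For a wave vector $\kk\ne0$ and a unit vector $\pol\perp\kk$ let
$f(\xx)=e^{i\kk\cdot\xx}$, $f_i=f(\rr_i)$, and
$$
n=\sum_if_i,\quad j^L=\sum_if_i\,\hat\kk\cdot\vv_i,\quad
j^T=\sum_if_i\,\pol\cdot\vv_i .
$$
We write $\|X\|^2=\langle|X|^2\rangle/\langle N\rangle$, and we denote by
$\sigma_n,\sigma_L,\sigma_T$ the frequency spectra of these three variables,
with total weights $S(k),1,1$. Hydrodynamics predicts that the transverse
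autocorrelation function is $C_T(t)=e^{-\nu k^2t}$. It also predicts that a
fraction $1/\gamma$ of $\sigma_n$ lies in Brillouin lines at $\omega=\pm c_sk$.

A Goldstone phase for a current $j$ is a function $\Phi$ of the positions with
$\|\Phi\|=O(1/k)$ and a Josephson relation $\dot\Phi\approx j$. For $j^L$ the
continuity equation supplies one, $\Phi=n/ik$. This is why sound needs no
further field, as BSR stress. For $j^T$ stationarity gives the Bogoliubov
inequality \cite{For}
\be\label{bog}
|\langle\dot\Phi^*j^T\rangle|/\langle N\rangle\le\|\Phi\|\,\|\partial_tj^T\| .
\ee
Since $\|\partial_tj^T\|=O(k)$, a phase must have $\|\Phi\|\ge{\rm const}/k$.
The Fourier components of a local density stay bounded if correlations are
summable, so no local density can be a transverse phase. To this extent the
argument of BSR is rigorous. We shall see that locality cannot be dropped.

Consider, at activity $z$, the pair potential
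\be\label{pot}
\phi(r)=\frac{\theta(y)}{y^2+1/U},\qquad y=\frac{r-1}{w},\qquad w=z^{-2}.
\ee
Here $0\le\theta\le1$ is a fixed smooth function, supported in $(-1,1)$ and
equal to one on $[-\frac12,\frac12]$. This is a thin barrier of height $U$ at
$r=1$. It is smooth and bounded for $U<\infty$ and impenetrable for $U=\infty$.
For every $U$ one has $z\int(1-e^{-\phi})d\rr\le26/z$. For large $z$ the Mayer
series therefore converge \cite{Rue}. The Gibbs state is unique, invariant
under translations and rotations, and exponentially clustering. Up to terms
$O(1/z)$ one has $S(k)=1$ and $c_s^2=\gamma=5/3$.

Thin barriers were introduced in simulations to tune bond lifetimes at fixed
structure \cite{Sai}, and arrest with ideal-gas thermodynamics was observed in
Ref.~\cite{Ket}. Shear waves of short wavelength are familiar from simulations
of liquids \cite{Lev}. The rigidity of permanently crosslinked matter has been
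derived with replicas \cite{Gol}. Elasticity and Goldstone modes have also
been related to topological conservation laws \cite{Gro,Del}, the viewpoint
taken by BLZ. We know of no earlier proof of long-wavelength shear waves for a
pair-potential fluid with a unique Gibbs state.

Our result is the following. {\it There are positive constants $z_0,c,C$ such
that, for all $z\ge z_0$, all $2\le U\le\infty$, all even $L$, and every wave
vector $\kk\neq0$ of the box with
\be\label{window}
k_g\equiv z^6U^{3/2}e^{-U/2}\le k\le e^{-z},
\ee
where $k_g=0$ for $U=\infty$, three statements hold.

(i) There is a function $\Phi$ of the positions with
\begin{gather}
\dot\Phi=j^T+\Theta+\Xi,\qquad cz^{-3/2}\le k\|\Phi\|\le Cz,\label{phase}\\
\|\Theta\|\le e^{-cz},\qquad \|\Xi\|\le Cz^3U^{3/2}e^{-U/2}/k.\label{errors}
\end{gather}
The term $\Xi$ is due to pairs on top of the barrier and vanishes for
$U=\infty$.

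(ii) The transverse current oscillates. One has $C_T(t)\ge\frac12$ for
$t\le cz^{-3/2}/k$, but $C_T(t)\le-cz^{-5}$ at some $t\le Cz^{7/2}/k$. The
weight $\sigma_T([\omega-\lambda,\omega+\lambda])$, with $\lambda=z^{-4}k$, is
largest at a frequency $z^{-4}k\le|\omega|\le z^5k$. This maximum is at least
$cz^{1/2}$ times the value at $\omega=0$.

(iii) The density spectrum obeys $\sigma_n(|\omega|\ge k)\le C/z$.}

Thus $\Phi$ has the $1/k^2$ fluctuations of a Goldstone field, and $\Xi$
describes its relaxation, at a rate
$\|\Xi\|/\|\Phi\|\le Cz^{9/2}U^{3/2}e^{-U/2}$. Statement (ii) is the usual
criterion for a propagating shear mode, with frequency of order $k$. For the
weight in (iii) the Landau-Placzek formula gives $3/5+O(1/z)$.

We now give the proof, in which $c$ and $C$ change from line to line and never
depend on $z,U,L,k$. Three properties of the Gibbs measure are needed. Let
$W(\xx)=\sum_j\phi(|\xx-\rr_j|)\ge0$. First, for a configuration $\Gamma$ the
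Georgii-Nguyen-Zessin identity reads
\be\label{gnz}
\Big\langle\sum_iF(\rr_i,\Gamma\setminus\rr_i)\Big\rangle
=z\int d\xx\,\langle e^{-W(\xx)}F(\xx,\Gamma)\rangle .
\ee
Hence the density satisfies $z/2\le\rho\le z$, and the pair density is at most
$z^2e^{-\phi}$. Second, the measure is stochastically dominated by the Poisson
process of density $z$ \cite{Geo}. Third, if $\phi\ge0$ and
$z\int(1-e^{-\phi})\le\frac12$, the Poincar\'e inequality
\be\label{poin}
{\rm Var}\,F\le2z\int d\xx\,\langle|D_\xx F|^2\rangle
\ee
holds, where $D_\xx F$ is the change of $F$ when a particle is added at $\xx$
\cite{Kon}. Its proof rests on (\ref{gnz}) and applies unchanged in a periodic
box.

We begin by deducing (ii) from (i). Let $\langle N\rangle Q$ be the mean of
$\sum_{i<j}|f_i-f_j|^2(\pol\cdot\nabla)^2\phi(r_{ij})$. The second frequency
moment is $\|\partial_tj^T\|^2=k^2+Q$ \cite{Han}. The second derivatives of
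$\phi$, multiplied by $e^{-\phi}$, are at most $Cw^{-2}$, and they vanish
outside a shell of volume $Cw$. Therefore
\be\label{om2}
\|\partial_tj^T\|\le\omega_2\equiv Cz^{3/2}k ,
\ee
and $C_T(t)\ge\frac12$ for $t\le1/\omega_2$. By (i),
$\|\Phi\|\le\tau\equiv Cz/k$ and $\delta\equiv\|\dot\Phi-j^T\|\le Cz^{-3}$.
It follows that
$$
\int_0^T(T-t)C_T(t)\,dt=\frac12\Big\|\int_0^Tj^Tdt\Big\|^2
\le4\tau^2+\delta^2T^2 .
$$
If $C_T\ge-\vartheta$ on $[0,T]$, with $\vartheta\ge0$ and $T\ge2/\omega_2$,
the left side is at least $T/4\omega_2-\vartheta T^2/2$. The choice
$T=32\omega_2\tau^2$ gives
$\vartheta\ge(128\omega_2^2\tau^2)^{-1}-2\delta^2\ge cz^{-5}$.

For the spectrum, apply $\lambda(\lambda-\partial_t)^{-1}$ to
$j=\dot\Phi-(\dot\Phi-j)$. For any $j$, $\Phi$ and $\lambda>0$ this gives
\be\label{filter}
\int\frac{\lambda^2\,d\sigma_j(\omega)}{\lambda^2+\omega^2}
\le\big(\lambda\|\Phi\|+\|\dot\Phi-j\|\big)^2 .
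\ee
For $\lambda=z^{-4}k$, the windows centered at $|\omega|\le\lambda$ thus have
weight at most $Cz^{-6}$. By (\ref{om2}), those at $|\omega|\ge z^5k$ have
weight at most $Cz^{-7}$. Again by (\ref{om2}), three quarters of the total
weight lie in $|\omega|\le2\omega_2$, so some window has weight at least
$c\lambda/\omega_2=cz^{-11/2}$. This proves (ii).

We next construct the phase field. Let $\mu=c_1k$, with a constant
$c_1\le1$ to be fixed at the end. Give each pair a bond weight
$a_{ij}=a(r_{ij})$, where $a=1$ for $y\le-1/U$, $a=0$ for $y\ge1/U$, and
$\ln(a+\mu^2)$ is linear in $y$ in between. For $U=\infty$ the $a_{ij}$ are
constants of motion. Otherwise $\phi\ge U-1$ wherever $a'\ne0$, and
$\ln(1+\mu^{-2})\le CU$ by (\ref{window}). Hence
\be\label{kramers}
\int d\rr\,e^{-\phi}\Big(\frac{a'}{a+\mu^2}\Big)^2\le Cz^2U^3e^{-U}.
\ee

For a number $|\alpha|\le1$ and a real function $|h(\xx)|\le2$, let
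$\MM(\alpha,h)$ be the minimum over $(u_i)$ of
\begin{gather*}
\JJ(u)=\frac1{z^2}\sum_{i<j}a_{ij}\xi_{ij}^2+\frac1z\sum_i(\mu u_i-h_i)^2,\\
\xi_{ij}=u_i-u_j-\alpha\,\pol\cdot\rr_{ij}.
\end{gather*}
Here $h_i=h(\rr_i)$ and $\rr_{ij}=\rr_i-\rr_j$ is the minimal image. We write
$\EE(u)$ for the case $\alpha=0$, $h=0$, and $\EE(u,u')$ for its bilinear
form. Define
\begin{gather*}
(\LL u)_i=\frac1z\sum_ja_{ij}(u_i-u_j),\qquad G=(\LL+\mu^2)^{-1},\\
b_i=\frac1z\sum_ja_{ij}\,\pol\cdot\rr_{ij},\qquad\chi=Gb,\qquad g=\mu^2Gf .
\end{gather*}
The minimizer is $u=\alpha\chi+\mu Gh$. One may think of $\chi_i$ as the
displacement of particle $i$ from its rest position in an auxiliary spring
network. Since $\MM$ is quadratic in $(\alpha,h)$, for $|h|,|h'|\le1$ we have
\begin{align}
\mu\sum_ih_i\chi_i&=\frac z4\big[\MM(1,-h)-\MM(1,h)\big],\label{pol1}\\
\sum_ih'_i(h-\mu^2Gh)_i&=\frac z4\big[\MM(0,h+h')-\MM(0,h-h')\big].\label{pol2}
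\end{align}

Put $\Phi_0=\sum_if_i\chi_i$. At fixed weights $\dot b=\LL(\pol\cdot\vv)$, so
\be\label{dot}
\dot\Phi_0=\sum_i(f_i-g_i)\,\pol\cdot\vv_i
+i\sum_i\kk\cdot\vv_i\,f_i\chi_i+\Xi_0 ,
\ee
where $\Xi_0$ collects the terms with $\dot a_{ij}$. We must bound $\Phi_0$
and $\Xi_0$, and show that $g$ is nearly proportional to $f$ and that $k\chi$
is small.

In homogenization theory $\chi$ is called a corrector. Bounding it by a
variance inequality and a regularity estimate is the method of Naddaf and
Spencer and of Gloria and Otto \cite{Glo}. Poisson clouds were treated by
Armstrong and Venkatraman \cite{Arm}. Our particles interact and our weights
vary, so we derive the estimates directly. The main obstacle is that the
network has holes of every size.

To deal with the holes, divide the box into cubes $\Delta$ of side 2, and the
cubes into cells of side $\epsilon$. Here $1/4\epsilon$ is a large integer and
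$w\le\epsilon$. Bonds join only cubes that coincide or touch, corners
included. A cube is {\it good} if each of its cells holds
$(1\pm\epsilon)z\epsilon^3$ particles, and {\it bad} otherwise. Let
$zn_\Delta$ be the number of particles in $\Delta$, and for a set $A$ of cubes
let $s(A)=\sum_{\Delta\in A}(1+n_\Delta)$. For large $z$, and with constants
that for now depend on $\epsilon$,
\be\label{peierls}
\big\langle e^{s(A)}\,1[\mbox{all of $A$ is bad}]\big\rangle\le p^{|A|},
\qquad p=e^{-cz}.
\ee

To see this, select $c|A|$ cubes of $A$ with disjoint $3\times3\times3$
neighborhoods. Call such a cube crowded if its neighborhood holds more than
$300z$ particles. By Poisson domination, $l$ given cubes are crowded with
probability at most $e^{-czl}$. Alternatively, choose one cell in each of $l$
cubes and condition on the particles outside these cells. There is no
interaction within or between the cells. Their particle numbers are thus
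independent Poisson variables with means $z\int_{\rm cell}e^{-W}$. For an
uncrowded cube this mean differs from $z\epsilon^3$ by at most $C$, since each
outside particle acts on a volume of at most $26w$. So the probability that
the $l$ cubes are uncrowded and all chosen cells are atypical is at most
$e^{-czl}$. One of the two alternatives applies to half of the selected cubes,
and there are at most $C^{|A|}$ choices. The Schwarz inequality and the
Poisson bound $\langle e^{2s(A)}\rangle\le C^{|A|}$ now give (\ref{peierls}).

Group the bad cubes into clusters $K$, linking cubes at most three lattice
steps apart in each direction. Thicken each cluster by one layer of cubes and
fill in its holes. The maximal sets so obtained, the {\it islands}, do not
touch each other. If some cluster has diameter above $L/10$, we declare the
whole box to be one island. A {\it block} $Z$ is an island or a single cube
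outside the islands. Let $Z^+$ consist of $Z$ and the cubes touching it. The
{\it shell} of $Z$ consists of these outer cubes and of the cubes of $Z$ that
touch them.

The shell is good by construction. It is also connected, because the exterior
boundary of a finite connected set is connected in any graph whose cycles are
generated by triangles \cite{Tim}, such as the graph of touching cubes. For an
island let $s_Z$ be the largest $s(K)$ among its clusters, and for other
blocks let $s_Z=1$. Then $Z$ has diameter at most $Cs_Z$, and
$n_\Delta\le Cs_Z$ on $Z^+$. A given cube belongs to at most $C^l$ possible
clusters of $l$ cubes, so (\ref{peierls}) yields
\be\label{tail}
{\rm Prob}(\Delta\mbox{ is in an island with }s_Z\ge t)\le Cp\,e^{-t/2}.
\ee

We call a ball of radius $R$ {\it regular} if $R\ge1/\epsilon$ and the islands
meeting it satisfy $\sum s_Z^{30}\le\epsilon R^3$. By (\ref{tail}), all these
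islands have $s_Z^{30}\le R$, except with probability
$C\exp(-cR^{1/30})$. Their sum is then at most $X=\sum s(K)^{30}$, taken over
the clusters in the doubled ball with $s(K)^{30}\le R$. Expanding
$e^{X/R}\le\prod_K(1+Ce^{s(K)}/R)$ and using (\ref{peierls}), we get
$\langle e^{X/R}\rangle\le e^{CpR^2}$. For large $z$, Markov's inequality
shows that a ball with $R\ge1/\epsilon$ is irregular with probability at most
$C\exp(-cR^{1/30})$.

Let $R_*(\xx)$ be the smallest 1-Lipschitz function such that all balls about
$\xx$ with radii in $(R_*(\xx),L)$ are regular. A union bound over cube
centers and integer radii, with a smaller constant in place of $\epsilon$ in
the sum, shows that every moment of $R_*(\xx)$ is bounded uniformly in $z$,
$U$ and $L$.

Given a function $u$ on the particles, let $E_\Delta$ be the sum of the terms
of $\EE(u)$ that involve a particle in $\Delta$. We regard $E$ as a step
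function of $\xx$ and put $E_Z^+=\sum_{\Delta\in Z^+}E_\Delta$. Let $\bar u$
be the step function that equals, on $Z$, the mean $\bar u_Z$ of $u$ over one
fixed shell cube of $Z$. If $Z$ is the whole box we put $\bar u=0$. In good
cubes, touching subcubes of side $\frac14$ are completely bonded and hold
about $z/64$ particles each. Chaining such subcubes along the shell gives
\be\label{shell}
\frac1z\sum_{i\in{\rm shell}}(u_i-\bar u_Z)^2\le Cs_Z^6E_Z^+,\qquad
\mu^2\bar u_Z^2\le CE_Z^+ ,
\ee
with an absolute constant. The shells of touching blocks share a cube.
Therefore (\ref{shell}) also bounds the jumps of $\bar u$ between them.

The key step is a regularity property of the minimizers of $\JJ$. We write
$\fint$ for a volume average and $B_R$ for concentric balls. {\it There is an
absolute constant $A$ such that, for each $\eta>0$ and all small enough
$\epsilon$, the following holds. If $B_{4R}$ is regular, $R\le L/16$,
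$\Lambda\ge1/\epsilon$ and $\fint_{B_{4R}}E\le\Lambda$, then}
\be\label{approx}
\fint_{B_R}(E-A\Lambda)_+\le\eta\Lambda .
\ee

Suppose that this fails along a sequence with $\epsilon\to0$, so that
$R,\Lambda\to\infty$. Divide $u$ by $\sqrt\Lambda$. The terms of $\JJ(0)$ near
the ball sum to $O(R^3)$. For $\psi$ supported in $B_{3R}$, the minimum
condition therefore gives
\be\label{EL}
|\EE(u,\psi)|\le o(R^{3/2})\,\EE(\psi)^{1/2}.
\ee
Let $\psi$ be any function whose local energies sum to $O(R^3)$ on $B_{4R}$.
Then (\ref{shell}) and
$\sum s_Z^{15/2}(E_Z^+)^{3/4}\le(\sum s_Z^{30})^{1/4}(\sum E_Z^+)^{3/4}$ imply
\be\label{grad}
\fint_{B_{3R}}\big(|\nabla\bar\psi|^{3/2}+|\mu\bar\psi|^{3/2}\big)\le C ,
\ee
where $\nabla$ is the lattice gradient.

Assume in addition that $\mu R$ is bounded. Let $\varphi$ be smooth, with
$\mu\varphi=O(1)$ and $\nabla^l\varphi=O(R^{1-l})$ for $l=1,2,3$, and let one
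of $\psi,\varphi$ be supported well inside $B_{3R}$. We claim that, with
$\kappa=2\pi/15$,
\be\label{cons}
\EE(\psi,\varphi)=\int\bar\psi\,(\mu^2\varphi-\kappa\nabla^2\varphi)+o(R^3).
\ee

To check this, cut each cell outside the islands into equal pieces, one for
each particle. Let $\tilde\psi$ be $\psi_i$ on piece $i$ and $\bar\psi$ on the
islands. Compare $\EE(\psi,\varphi)$ with
$$
\frac12\iint_{|\xx-\yy|<1}\!\!\!
[\tilde\psi(\xx)-\tilde\psi(\yy)][\varphi(\xx)-\varphi(\yy)]
+\mu^2\!\int\tilde\psi\varphi .
$$
In both expressions the islands contribute $o(R^3)$, by the Schwarz
inequality, (\ref{shell}) and regularity. Elsewhere the pieces have volume
$[1+O(\epsilon)]/z$, the positions agree up to $O(\epsilon)$, and the kernels
differ only where $|\xx-\yy|=1+O(\epsilon)$. By (\ref{shell}) the resulting
error is $O(\epsilon^{1/2}R^3)$. Now symmetrize the double integral and expand
$\varphi$, using $\int_{|\yy|<1}y_1^2\,d\yy=2\kappa$. By (\ref{grad}) the
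Taylor remainder is $O(R^2)$. By (\ref{shell}) so is the effect of replacing
$\tilde\psi$ by $\bar\psi$. This proves (\ref{cons}).

Let $u_0$ be the mean of $\bar u$ over $B_{3R}$. By (\ref{grad}) and the
Rellich theorem, a subsequence of $[\bar u(R\yy)-u_0]/R$ converges in
$L^{5/2}(B_3)$ to some $H_0$. If $\mu R\to\infty$, then (\ref{grad}) gives
$\bar u/R\to0$ in this norm, and we put $H=0$. Otherwise we may assume
$\mu R\to\mu_0$ and $\mu u_0\to h_0$, and we put $H(\xx)=u_0+RH_0(\xx/R)$.
Equations (\ref{EL}) and (\ref{cons}) then give
$$
\kappa\nabla^2H_0=\mu_0(h_0+\mu_0H_0).
$$
Both $\nabla H_0$ and $h_0+\mu_0H_0$ solve $\kappa\nabla^2X=\mu_0^2X$, so their
moduli are subharmonic. By (\ref{grad}), $|\nabla H|$ and $|\mu H|$ are thus
bounded on $B_{5R/2}$ by an absolute constant. There the local energy of $H$
is at most $A/2$ outside the islands, which defines $A$. On the islands it
sums to $o(R^3)$.

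It remains to show that $\psi=u-H$ has little energy. Take a smooth cutoff
$\zeta$ that equals one on $B_{3R/2}$ and vanishes outside $B_{2R}$, and
modify it to be constant on each block. Only bonds between different blocks
have $\zeta_i\ne\zeta_j$, and both their ends lie in the shells. Hence
(\ref{shell}) gives
\begin{multline*}
\frac1{z^2}\sum_{i<j}a_{ij}(\zeta_i-\zeta_j)^2(\psi_i^2+\psi_j^2)\\
\le\frac C{R^2}\sum_Z\Big[s_Z^8(1+E_Z^+)+s_Z^5\int_Z|\bar u-H|^2\Big],
\end{multline*}
summed over the blocks in $B_{5R/2}$. The right side is $o(R^3)$. For the
first term this follows from $s_Z\le CR^{1/10}$. For the second it follows
from H\"older's inequality and the convergence in $L^{5/2}$. Consequently
$\EE(\zeta^2\psi)=O(R^3)$ and
$$
\EE(\zeta\psi)=\EE(u,\zeta^2\psi)-\EE(H,\zeta^2\psi)+o(R^3)=o(R^3),
$$
by (\ref{EL}), (\ref{cons}) and the equation for $H_0$. The local energy of
$u$ is at most twice the sum of those of $H$ and $\psi$. So
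$\fint_{B_R}(E-A)_+\to0$, a contradiction, and (\ref{approx}) is proved.

From (\ref{approx}) we obtain higher moments of $E$ by the covering argument
of Caffarelli and Peral \cite{Caf}. Let $E^*(\xx)$ be the supremum of the
averages of $E$ over balls about $\xx$ with radius at least $R_*(\xx)$. Let
$\Lambda\ge\Lambda_0\equiv C(1/\epsilon+\fint_{\rm box}E)$. Every point with
$E^*>\Lambda$ is the center of a largest ball with average $\Lambda$, and its
radius lies between $R_*$ and $L/100$. By Vitali's lemma there are disjoint
such balls $B_j$ whose fivefold enlargements cover $\{E^*>\Lambda\}$. Since
$R_*$ is 1-Lipschitz, $E^*\ge\Lambda/8$ on $B_j$.

Put $A'=A+216$. If a point of $5B_j$ has $E^*>A'\Lambda$, maximality forces
the responsible ball to lie in $6B_j$. On that ball $(E-A\Lambda)_+$ has
average above $\Lambda$. The Hardy-Littlewood inequality and (\ref{approx}),
applied to $6B_j$, now give
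$$
|\{E^*>A'\Lambda\}|\le C\eta\,|\{E^*\ge\Lambda/8\}| ,
$$
with an absolute constant. We fix $\eta$ so that $C\eta(8A')^8\le\frac12$,
then $\epsilon$, and then $z_0$. Multiplying by $\Lambda^7$ and integrating
gives $\fint(E^*)^8\le C\Lambda_0^8$ over the box.

Write $[X]_l=\langle\fint_{\rm box}|X|^l\rangle^{1/l}$. We have
$E\le CR_*^3E^*$. Moreover $\EE(u)\le\JJ(0)$, so $\fint E\le C\fint s_Z^2$.
Thus $[E]_4\le C$. Let $Y$ be the step function equal to $s_Z^6(1+E_Z^+)$ on
$Z$. Then (\ref{tail}) and H\"older's inequality yield
\be\label{mom}
[Y]_3\le C,\qquad[Y\,1_{\rm islands}]_1\le Ce^{-cz},
\ee
uniformly in $\mu$, $\alpha$ and $h$.

We can now bound the phase field. Add a particle at a point $\xx$ of a block
$Z$. This adds nonnegative terms to $\JJ$, so $D_\xx\MM\ge0$. As a trial
function $u^{\rm t}$ take the old minimizer, changed to the constant
$\bar u_Z$ on $Z$ and at $\xx$. By (\ref{shell}) the affected terms of $\JJ$
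sum to at most $CY(\xx)$. Therefore
\be\label{surg}
0\le D_\xx\MM\le CY(\xx),\qquad{\rm Var}\,\MM\le CzV ,
\ee
where we used (\ref{poin}) and (\ref{mom}). By (\ref{pol1}) and (\ref{pol2}),
every Fourier coefficient $\sum_iq_ie^{-i\kk'\cdot\rr_i}$ of $q=\mu\chi$ or of
$q=g$ has variance at most $Cz^3V$. By translation invariance and
$\sum_i\chi_i=\mu^{-2}\sum_ib_i=0$, all these coefficients have mean zero,
except that of $g$ at $\kk'=\kk$. We write this one as $m\langle N\rangle$,
with $0\le m\le1$. In particular,
\be\label{phi0}
\|\Phi_0\|\le Cz/\mu .
\ee

The same trial function controls the relaxation. By (\ref{pol1}) and
$\partial\MM/\partial a_{ij}=\xi_{ij}^2/z^2$, the term $\Xi_0$ is a
combination of four sums $(4\mu z)^{-1}\sum_{i<j}\dot a_{ij}\xi_{ij}^2$. After
averaging over the velocities, the mean square of each is at most
\be\label{xi1}
\frac C{\mu^2z^2}\Big\langle\sum_i\nu_i\sum_ja'(r_{ij})^2\xi_{ij}^4\Big\rangle ,
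\ee
where $\nu_i$ counts the particles within distance $1+w$ of $i$. We apply
(\ref{gnz}) to particle $i$, now placed at $\xx$. The minimizer $u'$ after the
insertion satisfies $\EE(u'-u^{\rm t})=\JJ(u^{\rm t})-\JJ(u')\le CY(\xx)$.
Together with (\ref{shell}) this gives
$(a_{ij}+\mu^2)\xi_{ij}^2\le Cz^2Y(\xx)$. The numbers of particles near $\xx$
are at most $Czs_Z$, and $s_Z^2Y^2\le Y^3$. Integrating over $\xx$ in each
cube with (\ref{kramers}), we bound (\ref{xi1}) by
$Cz^7VU^3e^{-U}/\mu^2$. That is,
\be\label{xi0}
\|\Xi_0\|\le Cz^3U^{3/2}e^{-U/2}/\mu .
\ee

We turn to the first two terms of (\ref{dot}). Let $q=\mu\chi$ with $m_q=0$,
or $q=g$ with $m_q=m$. In both cases the real and imaginary parts of $q/\mu$
are minimizers. From (\ref{shell}) and (\ref{mom}) we get $[\bar q]_6\le C$ and
\begin{gather}
[\bar q(\cdot+\yy)-\bar q]_2\le C\mu(1+|\yy|),\label{shift}\\
\Big\langle\sum_i|q_i-\bar q(\rr_i)|^2\Big\rangle
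\le C(\mu^2+e^{-cz})\langle N\rangle .\label{local}
\end{gather}
Let $Pq(\xx)$ be the sum of $q_i$ over the ball of radius $\ell=k^{-1/2}$
about $\xx$, divided by $\rho$ times its volume. The means and variances of
the Fourier coefficients give, by Parseval's identity,
$$
[Pq-m_qf]_2\le C(z^{1/2}\ell^{-3/2}+k\ell).
$$
Similarly $[P1-1]_2\le C\ell^{-3/2}$, by (\ref{poin}). Equations
(\ref{shift}) and (\ref{local}) give
$[Pq-\bar q\,P1]_1\le C(\mu\ell+e^{-cz})$. Since $k\le e^{-z}$, it follows that
$[\bar q-m_qf]_1\le e^{-cz}$. Interpolation with the sixth moment gives the
same bound for $[\bar q-m_qf]_4$. With (\ref{local}) and the Schwarz
inequality we arrive at
\be\label{self}
\Big\langle\sum_i|q_i-m_qf_i|^2\Big\rangle\le e^{-cz}\langle N\rangle .
\ee

Taking $\yy$ in (\ref{shift}) to be half a wavelength, we find
$2m\le C\mu/k+e^{-cz}$. We now fix $c_1=\mu/k$ so small that $m\le\frac12$,
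and define $\Phi=\Phi_0/(1-m)$ and $\Xi=\Xi_0/(1-m)$. Equation (\ref{dot})
becomes (\ref{phase}), with
$$
(1-m)\Theta=\sum_i(mf_i-g_i)\,\pol\cdot\vv_i+i\sum_i\kk\cdot\vv_i\,f_i\chi_i .
$$
The velocities are independent of each other and of the positions, so
(\ref{self}) gives $\|\Theta\|\le e^{-cz}$. The upper bounds on $\Phi$ and
$\Xi$ are (\ref{phi0}) and (\ref{xi0}). The lower bound on $\Phi$ follows from
(\ref{bog}) and (\ref{om2}). This proves (i).

For the longitudinal statement (iii) a local variable suffices. The mechanism
is the known stiffening of sound by a slow internal coordinate \cite{Mou},
here the number of bonds. Let $d_i=\sum_{j\ne i}a_{ij}$ and
$d(\xx)=\sum_ja(|\xx-\rr_j|)$. The mean $\bar d$ of $d(\xx)$ is of order $z$,
and its variance is at most $Cz$ by (\ref{poin}). Put
$$
\Phi^L=\frac1{ik}\sum_i\Big(2-\frac{d_i}{\bar d}\Big)f_i .
$$
Adding a particle at $\xx$ changes this sum by
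$2f(\xx)[1-d(\xx)/\bar d]+O(kd(\xx)/\bar d)$. Hence
$\|\Phi^L\|\le Cz^{-1/2}/k$ by (\ref{poin}). Further,
$$
\dot\Phi^L-j^L=\sum_i\Big(1-\frac{d_i}{\bar d}\Big)f_i\,\hat\kk\cdot\vv_i
-\frac1{ik\bar d}\sum_i\dot d_if_i .
$$
By (\ref{gnz}) the first sum has norm at most $Cz^{-1/2}$. By (\ref{gnz}) and
(\ref{kramers}) the second has norm at most $CzU^{3/2}e^{-U/2}/k\le Cz^{-5}$.
The continuity equation reads $\omega^2d\sigma_n=k^2d\sigma_L$. So
(\ref{filter}) with $\lambda=k$ gives
$$
\sigma_n(|\omega|\ge k)\le2\int\frac{k^2\,d\sigma_L}{k^2+\omega^2}\le\frac Cz ,
$$
which completes the proof.

We add a consequence for the generalized viscosity, defined by
$\int_0^\infty e^{-\lambda t}C_T\,dt=[\lambda+k^2\nu(k,\lambda)]^{-1}$.
Equation (\ref{filter}) at $\lambda=1/2\tau$ gives $\nu\ge c/zk$ throughout
the range (\ref{window}). At fixed density, $\nu$ thus reaches values of order
$U^{-3/2}e^{U/2}$ while the structure stays nearly ideal.

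Finally, we state the limits of these results. We have shown that shear waves
exist, but not that their lines are sharp, and the powers of $z$ are not
optimal. For finite $U$ we expect ordinary hydrodynamics to return at
sufficiently small $k$, probably near $e^{-U}$, but we have not proved this.
For $U=\infty$ the system is a gel. Each frozen network may be regarded as
breaking translation symmetry \cite{Gol}, although the Gibbs state shows no
trace of it. Nothing here applies directly to Lennard-Jones liquids, or
supports omitting the continuity equation, as BLZ do according to BSR.

What the example settles is that the absence of a broken symmetry in
equilibrium excludes neither a Goldstone-like phase nor its relaxation in a
classical fluid. The standard hydrodynamic matrix also requires a dynamical
property, the absence of further slow variables, local or not.

\begin{thebibliography}{99}
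\bibitem{BSR} T. Bryk, W. Schirmacher, and G. Ruocco, arXiv:2203.05039.
\bibitem{BLZ} M. Baggioli, M. Landry, and A. Zaccone, Phys. Rev. E {\bf105},
024602 (2022), arXiv:2101.05015.
\bibitem{For} D. Forster, {\it Hydrodynamic Fluctuations, Broken Symmetry, and
Correlation Functions} (Benjamin, Reading, 1975).
\bibitem{Han} J.-P. Hansen and I. R. McDonald, {\it Theory of Simple Liquids}
(Academic, London, 1986).
\bibitem{Rue} D. Ruelle, {\it Statistical Mechanics: Rigorous Results}
(Benjamin, New York, 1969), Chap.~4.
\bibitem{Sai} I. Saika-Voivod, E. Zaccarelli, F. Sciortino, S. V. Buldyrev,
and P. Tartaglia, Phys. Rev. E {\bf70}, 041401 (2004).
\bibitem{Ket} W. van Ketel, C. Das, and D. Frenkel, Phys. Rev. Lett. {\bf94},
135703 (2005).
\bibitem{Lev} D. Levesque, L. Verlet, and J. K\"urkijarvi, Phys. Rev. A
{\bf7}, 1690 (1973).
\bibitem{Gol} P. M. Goldbart, S. Mukhopadhyay, and A. Zippelius, Phys. Rev. B
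{\bf70}, 184201 (2004).
\bibitem{Gro} S. Grozdanov and N. Poovuttikul, Phys. Rev. D {\bf97}, 106005
(2018).
\bibitem{Del} L. V. Delacr\'etaz, D. M. Hofman, and G. Mathys, SciPost Phys.
{\bf8}, 047 (2020).
\bibitem{Geo} H.-O. Georgii and T. K\"uneth, J. Appl. Probab. {\bf34}, 868
(1997).
\bibitem{Kon} Yu. Kondratiev and E. Lytvynov, Ann. Inst. H. Poincar\'e Probab.
Statist. {\bf41}, 685 (2005).
\bibitem{Glo} A. Naddaf and T. Spencer, {\it Estimates on the variance of some
homogenization problems}, preprint (1998); A. Gloria and F. Otto, Ann. Probab.
{\bf39}, 779 (2011).
\bibitem{Arm} S. Armstrong and R. Venkatraman, arXiv:2309.12900.
\bibitem{Tim} \'A. Tim\'ar, Proc. Amer. Math. Soc. {\bf141}, 475 (2013),
Lemma~2.
\bibitem{Caf} L. A. Caffarelli and I. Peral, Comm. Pure Appl. Math. {\bf51}, 1
(1998).
\bibitem{Mou} R. D. Mountain, J. Res. Natl. Bur. Stand. A {\bf70}, 207 (1966).
\end{thebibliography}

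\end{document}
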